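\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ch}{X/\!/^{ch}G}
\newcommand{\lm}{X/\!/^{lim}_{L}G}
\newcommand{\oT}{\overline{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Chow Quotients and Symplectic Reductions for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
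\maketitle

\section{Introduction}

A reductive group $G$ acting on a complex projective variety $X$ has many quotients. Those of Mumford \cite{GIT} depend on a linearization and discard the unstable orbits. The Chow quotient $\ch$ of \cite{KSZ} and \cite{Ka} depends on no choice. Its points are the closures of the generic orbits and all their limits as algebraic cycles, the \emph{Chow fibers}. These limits are hard to describe, and one would like to rebuild $\ch$ from quotients that are better understood.

For a torus this can be done. Hu proved, for generically free torus actions on smooth varieties, that $\ch$ is homeomorphic to the \emph{limit quotient}, the main component of the inverse limit of the GIT quotients \cite[Theorem 3.8]{Hu}. He also identified it with a moduli space of stable orbits with prescribed momentum charges \cite[\S 4.6]{Hu}. Both results assume that a Chow fiber is determined by its support \cite[Assumption 3.4]{Hu}. B\"aker, Hausen and Keicher \cite[\S 2]{BHK} later identified the Chow and limit quotients of a torus action without this assumption, by reduction to the toric case of \cite{KSZ}. For non-abelian groups the GIT quotients do not suffice (see \cite{Ka}, \cite{Th}, \cite{BHK}). Kapranov suggested that the reason lies in the symplectic reductions at nonzero coadjoint orbits, which the Chow quotient should also reflect \cite[Remark 0.4.10]{Ka}.

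The purpose of this paper is to show that these reductions determine the Chow quotient. This extends Hu's two theorems to \emph{every connected reductive group acting linearly on any projective variety}, with no hypothesis on singularities, stabilizers or Chow fibers.

An informal example shows what form the extension has to take. Let $\PGL_2$ act on the space $\PP^{12}$ of binary forms of degree $12$. There is just one GIT quotient, and it does not see a form with a root of multiplicity $a>6$, although orbits of such forms occur in Chow fibers. The moment polytope is $[0,12]$. For $0<\lambda<12$, the reduction $X_\lambda$ at level $\lambda$ parameterizes twelve points of weight $1$ on $\PP^1$ together with an extra point of weight $\lambda$. Our form becomes visible as soon as $\lambda>2a-12$. However, the extra point is free to move, so an orbit appears in $X_\lambda$ as a \emph{curve}. A Chow fiber should therefore reduce to a cycle in $X_\lambda$.

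In general, the moment polytope of $X$ is cut into finitely many chambers $C$, each with its reduction $X_C$. A generic orbit closure reduces to a subvariety of $X_C$, whose dimension $k$ is the codimension of a general orbit of a Borel subgroup in a generic $G$-orbit. We define the limit quotient $\lm$ as the closure of these reduced orbits in $\prod_C\Chow(X_C)$. For a torus, $k=0$ and this is the usual limit quotient. Our main result, Theorem \ref{main}, is that reduction of cycles gives a bijective birational morphism
$$\ell:\ch\longrightarrow\lm ,$$
hence a homeomorphism. The map $\ell$ is always an isomorphism when the reductions are taken with their orbifold structures. Without these structures, it is an isomorphism near every Chow fiber whose components are orbit closures. The moduli space of stable orbits for general $G$ follows (Theorem \ref{stable}).

When $k=0$, that is, when the generic orbits are spherical, all the features of the torus case survive. The Chow quotient is isomorphic to the main component of the inverse limit of the reductions, and Hu's assumption is a theorem (Theorem \ref{spherical}). For $k>0$ the two qualifications in our statement are necessary, even for generically free actions on projective spaces. The orbifold structures cannot be dropped: $\ell$ is not an isomorphism of varieties for a certain action of $\SL_2$ on $\PP^{13}$ (Proposition \ref{notiso}). Nor can cycles be replaced by sets: Hu's assumption fails for the binary forms above, and it holds for all actions of $G$ only when $G$ is a torus (Proposition \ref{twelve} and Theorem \ref{dichotomy}).

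Our tools are the local structure theorem of Brion, Luna and Vust \cite{BLV} and Barlet's theory of families of cycles \cite{Ba}. For tori we claim nothing new. In the spherical case, subdivisions of the moment polytope by the components of a degeneration appear in the work of Alexeev and Brion \cite{AB}, and limit cycles of spherical varieties are studied in \cite{DLY}. For generically free actions, Gotou \cite{Go} shows that the multiplicity of an orbit closure in a Chow fiber is at least the order of the stabilizer, and describes some Chow quotients by $\PGL_2$ in terms of trees. Taking limits of orbit closures as sets is an idea of Neretin; for torus actions on Grassmannians, the resulting space is identified with the Chow quotient in \cite[\S 6.3]{BHKL}.

\section{GIT Quotients and Reductions at Coadjoint Orbits}

Throughout, $G$ is a connected reductive group over $\C$, and $X$ is an irreducible projective $G$-variety with an ample linearized line bundle $L$. After replacing $L$ by a power, we have $X\subset\PP(V)$ for a $G$-module $V$, and $L=\mathcal O(1)$. Let $R$ be the homogeneous coordinate ring of $X$. Fix a Borel subgroup $B=TN$, where $T$ is a maximal torus and $N$ is unipotent.

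\subsection{Polytopes and chambers}\label{chambers}
Let $R_{m,\mu}$ be the space of $B$-eigenvectors in $R$ of degree $m$ and weight $\mu$. The algebra $R^N=\bigoplus R_{m,\mu}$ is finitely generated (see \cite{Ti}). Choose nonzero generators $f_i\in R_{m_i,\mu_i}$ with $m_i>0$, and put $w_i=\mu_i/m_i$.

Let $W\subset X$ be an irreducible closed $G$-stable subvariety. By complete reducibility, the $f_i$ also generate the $N$-invariants of the coordinate ring of $W$. The \emph{moment polytope} of $W$ is
$$P_W=\conv\{w_i : f_i|_W\neq0\}.$$
Let $\Lambda(W)$ be the lattice of weights of the $B$-eigenfunctions in $\C(W)$. By the Lie--Kolchin theorem, such a function is a ratio of two $B$-eigenvectors of equal degree. So its weight is that of a ratio of two monomials of equal degree in those $f_i$ that are nonzero on $W$. It follows that $\Lambda(W)\subset\Lambda(X)$ and $\dim P_W=\operatorname{rank}\Lambda(W)$. We write
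$$P=P_X,\qquad \Lambda=\Lambda(X),\qquad r=\dim P,\qquad e_W=[\Lambda:\Lambda(W)],$$
and we let $\oT$ be the quotient of $T$ with character group $\Lambda$.

For a rational point $\lambda\in P$, set
$$X_\lambda=\Proj\bigoplus_m R_{m,m\lambda}.$$
These varieties are the GIT quotients of $\Proj R^N$ by $T$. Let $X^{ss}(\lambda)$ be the union of the affine open sets $X_f=\{f\ne0\}$, for $f\in R_{m,m\lambda}$ and $m>0$. There is a natural $B$-invariant morphism $X^{ss}(\lambda)\to X_\lambda$. Put $P(x)=\conv\{w_i: f_i(x)\neq0\}$. Looking at monomials in the $f_i$, we see that
\begin{equation}\label{ss}
x\in X^{ss}(\lambda)\iff\lambda\in P(x),\qquad
W\cap X^{ss}(\lambda)\neq\emptyset\iff\lambda\in P_W .
\end{equation}

There are finitely many polytopes $P(x)$, and $P$ is one of them. Remove from $P$ their boundaries, taken in the affine span of $P$. The connected components of what remains are the \emph{chambers}. The set $X^{ss}(\lambda)$ is the same for all rational $\lambda$ in a chamber $C$. We fix one such point $\lambda_C$ and denote the corresponding morphism by
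$$\pi_C:X^{ss}(C)\longrightarrow X_C .$$

\subsection{Local structure}
A simple coroot is nonnegative on $P$, so if it vanishes at an interior point, then it vanishes on all of $P$. Hence there is a single parabolic subgroup $Q\supset B$ which is the stabilizer of the line $\C f$ for every chamber $C$ and every nonzero $f\in R_{m,m\lambda_C}$, $m>0$. Write $Q=Q_0\ltimes Q_u$, where $Q_0\supset T$ is a Levi subgroup. The coroots of $Q_0$ vanish on all weights of $R^N$.

The local structure theorem (\cite{BLV}, see also \cite[\S4]{Ti}) provides a closed $Q_0$-stable subvariety $Y\subset X_f$ such that the action map
\begin{equation}\label{lst}
Q_u\times Y\longrightarrow X_f
\end{equation}
is an isomorphism. No normality is needed here: one applies the theorem to the projective space of the $m$-th Veronese embedding, and intersects with $X$.

\begin{lem}\label{geom}
The group $B\cap Q_0$ acts on $Y$ through $\oT$, and all stabilizers in $\oT$ are finite. The map $\pi_C$ is a geometric quotient by $B$, and over $\{f\neq0\}$ it is the projection $Q_u\times Y\to Y/\oT$.
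\end{lem}

\begin{proof}
A highest weight vector for $Q_0$ in $\C[Y]=\C[X_f]^{Q_u}$ has the form $h/f^j$, where $h\in R$ is a $B$-eigenvector. Its weight lies in $\Lambda$ and is killed by the coroots of $Q_0$. So the derived group of $Q_0$ acts trivially on $Y$, and $T$ acts through $\oT$.

Let $y\in Y$. Since $\lambda_C$ lies in $P(y)$ and not on its boundary, $\dim P(y)=r$. Thus the weights of those functions $f_i^m/f^{m_i}$ that do not vanish at $y$ span a sublattice of rank $r$, and the stabilizer of $y$ is finite. All $\oT$-orbits in $Y$ now have the same dimension, so they are closed. Finally, $\C[Y]^{T}=\C[X_f]^B$ is the coordinate ring of the open set $\{f\ne0\}$ of $X_C$.
\end{proof}

In particular, $X_C$ does not depend on the choice of $\lambda_C$. If $W$ as in \S\ref{chambers} meets $X^{ss}(C)$, then
$$W_C=\pi_C(W\cap X^{ss}(C))$$
is an irreducible closed subvariety of dimension $\dim W-r-\dim Q_u$, and $W$ is the closure of $\pi_C^{-1}(W_C)$. If $W$ meets $X_f$, the weights of the rational eigenfunctions on $W\cap Y$ form the lattice $\Lambda(W)$. Hence the kernel of the action of $\oT$ on $W\cap Y$ has order $e_W$. As $\oT$ is a torus, this kernel is the stabilizer of a general point of $W\cap Y$.

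Let $y\in Y$ have stabilizer $F\subset\oT$. By Luna's slice theorem \cite{Lu}, there is an $F$-stable locally closed analytic subset $\Sigma\ni y$ of $Y$ such that $\Sigma/F$ is an open subset of $X_C$ in the classical topology, with preimage $\oT\times_F\Sigma$ in $Y$. We call the finite map
$$p:\Sigma\longrightarrow\Sigma/F\subset X_C$$
an \emph{orbifold chart}, although $\Sigma$ may be singular when $X$ is. By \eqref{lst}, the map
\begin{equation}\label{chart}
\alpha:Q_u\times\oT\times\Sigma\longrightarrow\pi_C^{-1}(\Sigma/F),\qquad (g,t,\sigma)\mapsto gt\sigma,
\end{equation}
is a surjective local isomorphism.

\subsection{Symplectic reduction}\label{symp}
Let $K\subset G$ be a maximal compact subgroup containing the compact form of $T$. Let $\Phi:X\to\mathfrak k^*$ be the moment map of a $K$-invariant Fubini--Study form. With the appropriate normalization, $\Phi(W)$ meets the positive Weyl chamber in $P_W$ \cite{Br}. For rational $\lambda$, the variety $X_\lambda$ is the GIT quotient by $G$ of the product of $X$ with a flag variety. The correspondence between GIT and symplectic quotients \cite[Chapter 8]{GIT} therefore gives a homeomorphism
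$$X_\lambda\cong\Phi^{-1}(K\lambda)/K .$$
For $\lambda\in C$, it identifies $W_C$ with $(W\cap\Phi^{-1}(K\lambda))/K$.

\section{Chow Quotient: the limit of the reductions}

\subsection{Families of cycles}
We recall Barlet's definitions (\cite{Ba}, \cite[Chapter 4]{BM}). All complex spaces are reduced and all cycles are effective. Let $Z$ be an $n$-cycle in a complex space $M$. A \emph{scale adapted to $Z$} is a closed embedding of an open subset of $M$ into a neighborhood of a closed polydisc $\overline D\times\overline{D'}\subset\C^n\times\C^{n'}$ such that the support $|Z|$ misses $\overline D\times\partial D'$. In such a scale $Z$ is a branched covering of $D$. The \emph{trace} of a holomorphic function $h$ is the function on $D$ obtained by summing $h$ over the fibers, with multiplicities.

A family $(Z_s)_{s\in S}$ is \emph{continuous} (resp.\ \emph{analytic}) if every scale adapted to some $Z_{s_0}$ stays adapted, with the same degree, for $s$ near $s_0$, and the traces are continuous (resp.\ holomorphic) in $(s,u)$, $u\in D$. It is enough to test polynomials $h$. We use the following results of Barlet.

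\begin{enumerate}
\item[(B1)] Let $M$ be projective, and let $\Chow(M)$ be its Chow variety, with the reduced structure given by Chow forms. A map $S\to\Chow(M)$ is holomorphic if and only if the corresponding family is analytic.
\item[(B2)] Analyticity is a local property on $S$ and on $M$. It is preserved by direct image under finite holomorphic maps.
\item[(B3)] For a connected complex manifold $\Omega$, the family $(\Omega\times Z_s)$ in $\Omega\times M$ is analytic if and only if $(Z_s)$ is.
\end{enumerate}

The next lemma is a form of Barlet's analytic extension theorem \cite{BM}. We include the short proof of the version that we need.

\begin{lem}\label{extend}
Let $(Z_s)$ be a continuous family. Suppose that for each $s_0$ there is a nowhere dense analytic subset $A\subset|Z_{s_0}|$ such that every point of $|Z_{s_0}|\setminus A$ has a neighborhood in which the family is analytic for $s$ near $s_0$. Then the family is analytic.
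\end{lem}

\begin{proof}
Take a scale adapted to $Z_{s_0}$, and a point $u_0\in D$ outside the image of $A$. Adding the contributions of the finitely many points over $u_0$, we find a neighborhood $S_1\times D_1$ of $(s_0,u_0)$ on which all traces are holomorphic. After an automorphism of $D$, we may assume that $u_0$ is its center. The trace of a polynomial is bounded on $S_1\times D$ and holomorphic in $u$, and its Taylor coefficients at $u_0$ are holomorphic on $S_1$. By Cauchy's estimates, its Taylor series converges locally uniformly on $S_1\times D$. A locally uniform limit of holomorphic functions on a reduced complex space is holomorphic.
\end{proof}

\subsection{The Chow family}
Let $d$ be the maximal dimension of a $G$-orbit in $X$. Choose a dense invariant open set $U\subset X$ on which $x\mapsto[\overline{G\cdot x}]$ is a morphism to the Chow variety of $d$-cycles. The Chow quotient $\ch$ is the closure of its image. It is not normalized. We write the Chow fiber over $q\in\ch$ as
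$$Z_q=\sum_W m_W[W].$$
Its components are $G$-stable, but they need not contain dense orbits \cite[(0.3.2)]{Ka}. We shrink $U$ so that no $f_i$ vanishes identically on an orbit in $U$, and call these orbits \emph{generic}. A generic orbit closure $W$ has $P_W=P$ and $e_W=1$.

\begin{prop}\label{rank}
Every component $W$ of every Chow fiber has $e_W<\infty$, and meets $X^{ss}(C)$ for some chamber $C$.
\end{prop}

\begin{proof}
Let $W$ be a component of $Z_q$. Choose a smooth irreducible curve $\Gamma$ and a morphism $\Gamma\to\ch$ that sends a point $0$ to $q$ and all other points to generic orbit closures. By continuity, no component of the total support of the family in $X\times\Gamma$ lies over $0$. So $W\times\{0\}$ is a divisor in a component $\mathcal Z$ whose general fibers over $\Gamma$ are generic orbit closures. Let $W'$ be a prime divisor above $W\times\{0\}$ in the normalization of $\mathcal Z$. It is $G$-stable because $G$ is connected. Let $v$ be its valuation and $t$ a local parameter of $\Gamma$ at $0$, so that $v(t)>0$.

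Each $\chi\in\Lambda$ is the weight of a ratio $h$ of two monomials of equal degree in the $f_i$, and $h$ is a nonzero rational function on $\mathcal Z$. The function $h^{v(t)}t^{-v(h)}$ is a unit along $W'$. It restricts to a $B$-eigenfunction on $W'$ of weight $v(t)\chi$. Its norm under the finite map $W'\to W$ shows that a positive multiple of $\chi$ lies in $\Lambda(W)$. Thus $e_W<\infty$ and $\dim P_W=r$. It follows that $P_W$ contains a rational point of some chamber, and we apply \eqref{ss}.
\end{proof}

\subsection{Reducing a cycle}
Put $k=d-r-\dim Q_u$. By Lemma \ref{geom}, this is the codimension of a general $B$-orbit in a generic $G$-orbit.

\begin{defn}
The \emph{reduction} of a Chow fiber $Z=\sum m_W[W]$ in the chamber $C$ is the $k$-cycle
$$\rho_C(Z)=\sum_{W\cap X^{ss}(C)\neq\emptyset}\frac{m_W}{e_W}\,[W_C]$$
of $X_C$. For the moment its coefficients are only known to be rational.
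\end{defn}

Consider an orbifold chart. Since $Z$ is $B$-stable,
\begin{equation}\label{product}
\alpha^*Z=Q_u\times\oT\times Z^\Sigma,\qquad\text{where } Z^\Sigma=\sum m_W[W\cap\Sigma].
\end{equation}
A general fiber of $W\cap\Sigma$ over $W_C\cap(\Sigma/F)$ is one $F$-orbit, with stabilizer of order $e_W$. Therefore
\begin{equation}\label{push}
p_*Z^\Sigma=|F|\,\rho_C(Z)\qquad\text{on }\Sigma/F .
\end{equation}
An $F$-invariant cycle is determined by its direct image. So $Z^\Sigma$ depends only on $\rho_C(Z)$; it is the lift of $\rho_C(Z)$ to the chart. We say that a family of reductions is \emph{analytic in the orbifold sense} if its lift to every orbifold chart is analytic.

\begin{prop}\label{morphism}
For every $q\in\ch$, the cycle $\rho_C(Z_q)$ has integer coefficients. These cycles form a family that is analytic in the orbifold sense, and they define a morphism $\ch\to\Chow(X_C)$.
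\end{prop}

\begin{proof}
The family $(Z_q)$ is analytic by (B1). So is $(Z_q^\Sigma)$, by \eqref{product}, (B2) and (B3). By \eqref{push} and (B2), the cycles $|F|\rho_C(Z_q)$ form an analytic family in $\Sigma/F$.

Let $W$ be a component of $Z_q$ that meets $X^{ss}(C)$. Distinct components have distinct reductions. So, at a general point of $W_C$, we can take a chart and an adapted scale in which the support of $\rho_C(Z_q)$ has degree one. The degree of $|F|\rho_C(Z_q)$ in this scale is $|F|m_W/e_W$. It equals the degree of $|F|\rho_C(Z_{q'})$ for a nearby generic orbit closure $Z_{q'}$, and $\rho_C(Z_{q'})$ is integral. Hence $e_W$ divides $m_W$.

Dividing the traces by $|F|$, we see that $(\rho_C(Z_q))$ is analytic. By (B1) it defines a holomorphic map of projective varieties, which is a morphism.
\end{proof}

\subsection{Relation with the limit quotient}

\begin{defn}
The \emph{limit quotient} $\lm$ is the closure in $\prod_C\Chow(X_C)$ of the set of points $\big([(\overline{G\cdot x})_C]\big)_C$, $x\in U$.
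\end{defn}

\begin{thm}\label{main}
Let a connected reductive group $G$ act on an irreducible projective variety $X$ with an ample linearized line bundle $L$.
\begin{enumerate}
\item The map $q\mapsto(\rho_C(Z_q))_C$ is a bijective birational morphism
$$\ell:\ch\longrightarrow\lm .$$
In particular, it is a homeomorphism.
\item The map $\ell$ is an isomorphism in the orbifold sense. That is, a map $s\mapsto q(s)$ from a reduced complex space to $\ch$ is holomorphic if and only if, for every chamber $C$, the family $\rho_C(Z_{q(s)})$ is analytic in the orbifold sense.
\item The points $q$ such that each component $W$ of $Z_q$ either contains a dense orbit or has $e_W=1$ form a Zariski open set. On this set, $\ell$ is an isomorphism of varieties onto an open subset of $\lm$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{morphism}, $\ell$ is a morphism. Its image is $\lm$, because $\ch$ is projective and the generic orbit closures are dense in it. By Proposition \ref{rank}, every component $W$ of $Z_q$ contributes a component $W_C$ to some $\rho_C(Z_q)$. We recover $W$ as the closure of $\pi_C^{-1}(W_C)$, and $m_W$ as $e_W$ times the coefficient of $W_C$. So $\ell$ is injective. A bijective morphism of irreducible complex projective varieties is birational, and is a homeomorphism in both the Zariski and the classical topology.

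(2) The condition is necessary by Proposition \ref{morphism}. Suppose that it holds. By \eqref{push}, (B1) and (B2), the map $s\mapsto\ell(q(s))$ is holomorphic. By (1), the family $Z_{q(s)}$ is then continuous. By \eqref{product}, (B2) and (B3), it is analytic in each $X^{ss}(C)$. The union of these Zariski open sets meets every component of every $Z_{q(s)}$. So the family is analytic by Lemma \ref{extend}, and (B1) applies.

(3) Let $X'\subset X$ be the union of the $d$-dimensional orbits and of the sets $Q_u\cdot Y'$, where $Y$ runs through the varieties in \eqref{lst} and $Y'\subset Y$ is the locus where $\oT$ acts freely. This is a Zariski open set. The condition on $q$ says that $|Z_q|\setminus X'$ has no component of dimension $d$, and it is open by the semicontinuity of fiber dimension. Let $S\subset\lm$ be the image of this open set, and put $Z_s=Z_{\ell^{-1}(s)}$ for $s\in S$. The family $(Z_s)$ is continuous, and each family $(\rho_C(Z_s))$ is analytic in $X_C$. We must prove that $(Z_s)$ is analytic, since a morphism which is biholomorphic is an isomorphism.

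Fix $s_0\in S$ and a component $W$ of $Z_{s_0}$. Choose $C$ and $Y$ such that $W$ meets $Y$. By Lemma \ref{extend} and invariance under $Q_u$, it is enough to prove analyticity near each point $y$ of a dense Zariski open subset of $W\cap Y$. We may assume that $y$ lies on no other component of $Z_{s_0}$, and that its stabilizer $F\subset\oT$ is the kernel of the action on $W\cap Y$. Take an orbifold chart $\Sigma$ at $y$. If $e_W=1$, then $F$ is trivial and $Z_s^\Sigma=\rho_C(Z_s)$, so we are done by (B3).

Otherwise we may assume that $G\cdot y$ is dense in $W$. Then $W\cap\Sigma$ is smooth of dimension $k$ at $y$. Choose holomorphic functions $u=(u_1,\dots,u_k)$ on $\Sigma$, vanishing at $y$, that restrict to local coordinates on $W\cap\Sigma$. Since $F$ acts trivially on $W\cap\Sigma$, we can average and assume that they are $F$-invariant. Together with local coordinates on $Q_u\times\oT$, they give via \eqref{chart} a germ $h:(X,y)\to(\C^d,0)$ which is a coordinate system on $G\cdot y$. Its zero set is the $F$-stable germ
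$$\Sigma'=\{u=0\}\subset\Sigma .$$

Let $\Omega\subset G$ be a small $d$-dimensional ball through the identity, transversal to $G_y$. Extend $h$ to a germ $\tilde h$ on $\PP(V)$. The action map $\Omega\times\tilde h^{-1}(0)\to\PP(V)$ is a local isomorphism at $(1,y)$. As $X$ is $G$-stable, it restricts to a local isomorphism $\Omega\times\Sigma'\to X$. In these coordinates
$$Z_s=\Omega\times\zeta_s$$
for a zero-cycle $\zeta_s$ in $\Sigma'$. The sheets $\Omega\cdot\sigma$ are transversal to $\tilde h^{-1}(0)$, so $\zeta_s$ is the fiber over $0$ of the branched covering $h:Z_s\to\C^d$. By \eqref{product}, it is also the fiber over $0$ of $u:Z_s^\Sigma\to\C^k$. In particular, $\zeta_s$ is $F$-invariant.

Let $\varphi$ be a holomorphic function on $\Sigma$, and let $\overline\varphi$ be its average over $F$. The sum of $\varphi$ over $\zeta_s$ equals the sum of $\overline\varphi$. Both $u$ and $\overline\varphi$ descend to $\Sigma/F$, where $u$ is the projection of a small scale at $p(y)$ adapted to $\rho_C(Z_{s_0})$. By \eqref{push}, our sum is $|F|$ times the value at $u=0$ of the trace of $\overline\varphi$ on $\rho_C(Z_s)$. It is therefore holomorphic for $s$ near $s_0$. Thus $(\zeta_s)$ is analytic, and by (B3) so is $(Z_s)$ near $y$.
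\end{proof}

\begin{rem}
The proofs of (1) and (2) use only that a general Chow fiber is an irreducible $G$-stable subvariety on which no $f_i$ vanishes identically. They apply without change to the Chow quotient by any connected algebraic group $H\supset G$ acting on $X$, reductive or not, with $H$-orbits in place of $G$-orbits and the same reductions $X_C$.
\end{rem}

\subsection{Spherical orbits}
The generic orbits are \emph{spherical} if they contain dense $B$-orbits, that is, if $k=0$. This always holds for a torus. Being the GIT quotients of $\Proj R^N$ by $T$, the varieties $X_\lambda$ form a finite inverse system. If $k=0$, each generic orbit gives a point of its inverse limit. The closure of these points is the \emph{main component}.

\begin{thm}\label{spherical}
Suppose that the generic orbits are spherical. Then $\ch$ is isomorphic to the main component of $\varprojlim X_\lambda$. In every Chow fiber, each component $W$ contains a dense $B$-orbit and has multiplicity
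$$m_W=[\Lambda:\Lambda(W)],$$
and the polytopes $P_W$ cover $P$ with disjoint interiors. In particular, a Chow fiber is determined by its support.
\end{thm}

\begin{proof}
For generic $q$, the zero-cycle $\rho_C(Z_q)$ has degree one. By Proposition \ref{morphism}, the same holds for all $q$. So exactly one component $W$ of $Z_q$ meets $X^{ss}(C)$, it has $m_W=e_W$, and $W\cap X^{ss}(C)$ is one $B$-orbit. With Proposition \ref{rank} and \eqref{ss}, this proves the statements on Chow fibers. By Theorem \ref{main}(3), $\ell$ is an isomorphism onto the closure of the generic orbits in $\prod_C X_C$. Every $\lambda$ lies in the closure of a chamber $C$, so every $X_\lambda$ receives a morphism of the system from some $X_C$. Hence the inverse limit embeds as a closed subscheme of $\prod_CX_C$, and its main component is $\lm$.
\end{proof}

\subsection{The orbifold structures are needed}
In the following example, a component without a dense orbit has $e_W=2$. It combines Kapranov's example \cite[(0.3.2)]{Ka} with the phenomenon behind Barlet's isotropy condition \cite{Ba}: traces may be holomorphic for one projection and fail to be so for another.

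For a $2\times2$ matrix $x$, write $x^{(2)}$ for its action on $\Sym^2\C^2$. Let $G=\SL_2$ act on
$$V=\C\oplus\End(\C^2)\oplus\End(\Sym^2\C^2)\qquad\text{by}\qquad g\cdot(w,z,\eta)=(w,\,gz,\,g^{(2)}\eta).$$
The action on $X=\PP(V)=\PP^{13}$ is generically free. Here $P=[0,2]$ and $k=1$.

\begin{prop}\label{notiso}
For this action, $\ell$ is not an isomorphism of varieties.
\end{prop}

\begin{proof}
We construct a map $S\to\ch$ which is not holomorphic, but whose composition with $\ell$ is.

\emph{The family.} Let $\PP^4$ have coordinates $[t:x]$, with $x\in\End(\C^2)$, and let $E_c$ be the quadric $\det x=ct^2$. If $w\neq0$ and $\eta$ is invertible, then
$$[t:x]\mapsto[wt^2:txz:x^{(2)}\eta]$$
is a finite morphism $\PP^4\to X$. For invertible $z$, it maps $E_1$ birationally onto the orbit closure of $[w:z:\eta]$. By continuity, the direct image of $[E_1]$ is always a Chow fiber. For $A=(a_{ij})\in\End(\C^2)$, put
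$$\varphi_A[t:x]=[t^2:txA:x^{(2)}].$$
Taking $(w,z,\eta)=(1,\epsilon A,\epsilon^2I)$, we find that $\varphi_{A*}[E_{\epsilon^2}]$ is a Chow fiber for $\epsilon\ne0$. Hence so is $Z_A=\varphi_{A*}[E_0]$. Changing $t$ to $-t$ shows that $Z_A=Z_{-A}$.

The map $A\mapsto A^{(2)}$ is finite, with fibers $\{\pm A\}$. Let $S\subset\C^9$ be its image. Then $A^{(2)}\mapsto Z_A$ is a continuous map $S\to\ch$. Up to constants, the coordinates on $S$ are
\begin{equation}\label{nine}
\begin{gathered}
a_{11}^2,\quad a_{12}^2,\quad a_{21}^2,\quad a_{22}^2,\quad a_{11}a_{12},\quad a_{21}a_{22},\\
a_{11}a_{21},\quad a_{12}a_{22},\quad a_{11}a_{22}+a_{12}a_{21}.
\end{gathered}
\end{equation}

\emph{The reductions are holomorphic.} Take $B$ upper triangular. For a nonzero row $y=(y_1,y_2)$, let $x_y$ be the matrix with top row $0$ and bottom row $y$. The $B$-orbits of the points $[1:x_y]$ cover a dense subset of $E_0$. Let $\lambda=\lambda_C$, and choose $m$ so that $m\lambda$ is even and $R_{m,m\lambda}$ embeds $X_C$. For $f\in R_{m,m\lambda}$, the expression
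$$f(1,\,x_yA,\,x_y^{(2)})$$
is a form of degree $m\lambda$ in $y$. It is a polynomial in the entries of $yA$ and in the products $y_iy_j$. As $m\lambda$ is even, it involves only even degrees in $yA$. So its coefficients are polynomials in the functions \eqref{nine}. Moreover, every monomial of degree $m\lambda$ in $y$ is obtained from a monomial $f$ in $w$ and the bottom row of $\eta$. We thus get a morphism $\psi:S\times\PP^1\to X_C$ such that each $\psi_s$ is an embedding.

If $A$ is invertible, then $Z_A$ is irreducible of multiplicity one, so $\rho_C(Z_A)=[\psi_s(\PP^1)]$ for $s=A^{(2)}$. By continuity this holds for all $A$. Hence the composition $S\to\lm$ is a morphism.

\emph{The family is not analytic.} We work in the affine chart $w=1$, near the point $\varphi_0[1:x_{(1,0)}]$ of $|Z_0|$. A singular matrix $x$ near $x_{(1,0)}$ has bottom row $(u_1,u_2)$ and top row $u_3(u_1,u_2)$. The map $x\mapsto x^{(2)}$ is an immersion there, so $u_1,u_2,u_3$ extend to holomorphic functions of $\eta$. Let $(z_1,z_2)$ be the bottom row of $z$. For small $A$, the cycle $Z_A$ is locally the sum of two sheets with coordinates $u_1,u_2,u_3$, on which
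$$(z_1,z_2)=\pm(u_1,u_2)A .$$
The functions $(u_1,u_2+z_1,u_3)$ are coordinates on $|Z_0|$, so they are the projection of an adapted scale. Over the point $(1,0,0)$, the two sheets have $u_2=\mp a_{11}/(1\pm a_{21})$. The trace of $z_2$ at this point is
$$\sum_{\pm}\Big(\pm a_{12}-\frac{a_{11}a_{22}}{1\pm a_{21}}\Big)=-\frac{2a_{11}a_{22}}{1-a_{21}^2}.$$
If the family were analytic, $a_{11}a_{22}$ would be a convergent power series in the functions \eqref{nine}. Comparing terms of degree two, it would be a linear combination of them, which it is not.
\end{proof}

\section{Chow Quotient: stable orbits}

We return to general $G$ and $X$, and translate Theorem \ref{main} into the language of \cite[\S4]{Hu}.

\begin{defn}
A set of \emph{momentum charges} is a choice $\gamma=(\lambda_C)$ of a rational point in each chamber. A \emph{generic stable orbit} is a collection of compact $K$-stable sets
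$$\big(\overline{G\cdot x}\cap\Phi^{-1}(K\lambda_C)\big)_C,\qquad x\in U .$$
A \emph{stable orbit} is a limit of generic ones. Limits are taken modulo $K$, as cycles in the reductions $\Phi^{-1}(K\lambda_C)/K$. We denote the space of stable orbits, with this topology, by $\mathfrak M_\gamma$.
\end{defn}

\begin{thm}\label{stable}
For every $\gamma$, the space $\mathfrak M_\gamma$ is homeomorphic to $\ch$. The stable orbit corresponding to $Z_q=\sum m_W[W]$ is
$$\Big(\sum_W\frac{m_W}{e_W}\,\big[W\cap\Phi^{-1}(K\lambda_C)\big]\Big)_C .$$
If the generic orbits are spherical, a stable orbit consists of exactly one $K$-orbit over each coadjoint orbit $K\lambda_C$, with multiplicity one.
\end{thm}

\begin{proof}
The homeomorphisms of \S\ref{symp} identify $\mathfrak M_\gamma$ with $\lm$, and the displayed collection with $\ell(q)$. Now apply Theorems \ref{main}(1) and \ref{spherical}.
\end{proof}

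In the spherical case, the $K$-orbits of a stable orbit that lie in the same component $W$ determine one another, since each determines $W$. For a torus, keeping one of them for each $W$ gives the stable $K$-orbits of \cite{Hu}.

\section{Chow Quotient: supports and multiplicities}

Let $X/\!/^{H}G$ be the closure of the set of generic orbit closures in the space of compact subsets of $X$, with the Hausdorff metric. The map $q\mapsto|Z_q|$ is a continuous surjection $\ch\to X/\!/^{H}G$ of compact Hausdorff spaces. Assumption 3.4 of \cite{Hu} says that it is injective. So Theorem \ref{spherical} gives the following.

\begin{cor}\label{hausdorff}
If the generic orbits are spherical, then $\ch\to X/\!/^{H}G$ is a homeomorphism.
\end{cor}

\subsection{Binary forms}
Let $\PGL_2$ act on the space $\PP^{12}$ of binary forms of degree $12$. This action is generically free. For positive integers with $a+b+c=12$, let $W_{a,b,c}$ be the closure of the orbit of forms with three distinct roots, of multiplicities $a$, $b$ and $c$.

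\begin{prop}\label{twelve}
The cycles
\begin{gather*}
6W_{4,4,4}+4W_{2,2,8}+W_{1,3,8}+W_{1,2,9}+10W_{1,1,10},\\
6W_{4,4,4}+2W_{2,2,8}+2W_{1,3,8}+2W_{1,2,9}+8W_{1,1,10}
\end{gather*}
are Chow fibers. They are distinct and have the same support.
\end{prop}

\begin{proof}
We first recall Kapranov's description \cite{Ka} of limits of orbits in $(\PP^1)^{12}$. Take a trivalent tree with $12$ labeled leaves. Let a general configuration $x(t)$ degenerate to the stable pointed curve with this dual tree. For each inner vertex $v$, suitable translates of $x(t)$ tend to a configuration whose points collide in three groups, given by the three branches at $v$. The closure $O_v$ of its orbit is therefore a component of the limit cycle $Z$, and the $O_v$ are distinct. For any three leaves, the projection to $(\PP^1)^3$ has degree one on a generic orbit closure. It also has degree one on $O_v$, for the vertex $v$ that separates the three leaves. So all multidegrees of the effective cycle $Z-\sum O_v$ vanish, and $Z=\sum O_v$.

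Now take direct images under the finite map $(\PP^1)^{12}\to\PP^{12}$. A generic orbit closure maps birationally onto its image, so $Z$ maps to a Chow fiber. If the branches at $v$ have $a$, $b$ and $c$ leaves, then $O_v$ maps onto $W_{a,b,c}$. The degree is the number of permutations that fix the triple $(a,b,c)$.

Consider trees with a central vertex whose three branches have four leaves each. The central vertex contributes $6W_{4,4,4}$. A branch splits either as $2+2$ or as $1+3$, and its vertices contribute respectively
$$Z'=2W_{2,2,8}+4W_{1,1,10}\qquad\text{or}\qquad Z''=W_{1,3,8}+W_{1,2,9}+2W_{1,1,10}.$$
The two cycles in the statement are $6W_{4,4,4}+2Z'+Z''$ and $6W_{4,4,4}+Z'+2Z''$.
\end{proof}

Only the component $W_{4,4,4}$ contains semistable forms. So these two Chow fibers also have the same image in the unique GIT quotient of $\PP^{12}$. By Theorem \ref{main}, the reductions at positive levels distinguish them.

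\subsection{General groups}

\begin{thm}\label{dichotomy}
Let $G$ be a connected reductive group. The Chow fibers of every smooth projective $G$-variety are determined by their supports if and only if $G$ is a torus.
\end{thm}

\begin{proof}
A smooth projective $G$-variety has an ample linearized line bundle, so for a torus we can apply Corollary \ref{hausdorff}. If $G$ is not a torus, let $H$ be a parabolic subgroup of semisimple rank one. It surjects onto $\PGL_2$, and $X=G\times_H\PP^{12}$ is a smooth projective $G$-variety. The map $Z\mapsto G\times_HZ$, from invariant cycles of $\PP^{12}$ to invariant cycles of $X$, is injective and continuous, because locally over $G/H$ it is a product with a manifold. It takes generic orbit closures to generic orbit closures. So it takes the two cycles of Proposition \ref{twelve} to distinct Chow fibers with the same support.
\end{proof}

\end{document}
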